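\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper,margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\def\R{\mathbb{R}}\def\P{\mathbb{P}}\def\E{\mathbb{E}}
\def\cA{\mathcal A}\def\cB{\mathcal B}\def\cC{\mathcal C}\def\cD{\mathcal D}
\def\cE{\mathcal E}\def\cK{\mathcal K}\def\cL{\mathcal L}\def\cO{\mathcal O}
\def\cR{\mathcal R}\def\cX{\mathcal X}\def\Lb{\overline{\mathcal L}}
\DeclareMathOperator{\Id}{Id}

\title{When Do Noisy Ducks Jump?\\ The Critical Noise Intensity at a Folded Node}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the normal form of a folded node with small eigenvalue ratio $\mu$, driven by white noise of intensity $\sigma$. Berglund, Gentz and Kuehn proved concentration and escape estimates for $\sigma\ll\mu^{3/4}$. We show that the true threshold is $\mu^{1/4}$. We extend both estimates up to this threshold and find the optimal form of the escape estimate. We also determine where sample paths jump. Below the threshold they jump after the folded node, according to a Gumbel law with explicit constants. At the threshold the jump time converges to the absorption time of a one-dimensional diffusion. Above it, paths jump before the folded node. We compute the location, and obtain a second Gumbel law when $\sigma=\cO(|\log\mu|^{-3})$.
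\end{abstract}

\section{Introduction}

Folded nodes generate the small-amplitude oscillations in many mixed-mode patterns \cite{Benoit,SW,BKW}. Orbits spiral towards a special solution, the weak canard, follow it across the fold, and later jump away. The location of the jump determines where the orbit is reinjected, and hence which pattern is seen. In this section we describe informally how noise affects this mechanism; precise statements are in Section~\ref{sec:results}. We address two questions.
\begin{itemize}
\item[(Q1)] How strong can the noise be before sample paths cease to follow the weak canard up to the fold?
\item[(Q2)] What is the law of the jump location?
\end{itemize}

The closest earlier work is that of Berglund, Gentz and Kuehn \cite{BGK12}. Let $\mu$ be the eigenvalue ratio of the node, $\sigma$ the noise intensity in blown-up coordinates, and $z$ the slow variable that serves as time. Their Theorem~6.2 shows that for $\sigma\ll\mu^{3/4}$, paths remain in a covariance tube until $z=\sqrt\mu$. Their Theorem~6.4 shows that for $\sigma|\log\sigma|^{\gamma_1}\le\mu^{3/4}$, the probability of staying near the weak canard until a later time $z$ is at most
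\begin{equation}\label{eq:old}
C_0|\log\sigma|^{\gamma_2}\exp\Bigl\{-\kappa\frac{z^2-\mu}{\mu|\log\sigma|}\Bigr\}\;.
\end{equation}
This estimate is also an input to their study of random Poincar\'e maps \cite{BGK15}. We are not aware of a later improvement of either theorem. Related results concern the dynamic pitchfork bifurcation \cite{BG02}, the regular fold \cite{BBZ}, and the FitzHugh--Nagumo equations at a fixed distance from a singular Hopf bifurcation \cite{MV,BL}.

Our results can be summarised as follows.
\begin{itemize}
\item[(R1)] Paths are concentrated in the covariance tube, with the Gaussian exponent, for radii up to order $\mu^{1/4}$ instead of $\mu^{3/4}$. The power $1/4$ is optimal.
\item[(R2)] For $\sigma\le\mu^{1/4}$ the bound \eqref{eq:old} can be replaced by one with decay $e^{-2z^2/\mu}$. The constant $2$ and the order of the prefactor are optimal.
\item[(R3)] Paths jump at $z\approx\sqrt{\mu\log(\mu^{1/4}/\sigma)}$ if $\sigma\ll\mu^{1/4}$, at $z=\cO(\sqrt\mu)$ if $\sigma\asymp\mu^{1/4}$, and at $z\approx-S_*^{-1}\sigma^2\log(\sigma^4/\mu)$ if $\sigma\gg\mu^{1/4}$, where $S_*$ is an explicit integral. This holds for all small $\sigma$ for which these expressions tend to zero. Except for $\sigma\gg|\log\mu|^{-3}$, we also find the limit law of the fluctuations.
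\end{itemize}

The power $3/4$ arises when the quadratic term of the normal form is estimated in absolute value. We instead absorb this term into a first integral. The first integral goes back to Baer and Erneux \cite{BE} and was applied to noisy systems in \cite{MV,BL}; the rotation around the weak canard is averaged in \cite{BGK15}. Our second observation is that the vector field has spatially constant divergence with respect to a weighted area, for which the unbounded region of oscillations has finite mass. This gives the explicit constants and controls paths near the separatrix.

We use several classical tools: stochastic averaging \cite[Chapter~8]{FW}, perturbed test functions \cite{PSV}, and Nash's bound on transition densities \cite{Nash}. Limit laws of Gumbel type are familiar from other exit problems \cite{Day,Berglund}, and three noise regimes for an ordinary delayed Hopf bifurcation are discussed by formal averaging in \cite{BV}.

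Section~\ref{sec:det} introduces the deterministic system, and Section~\ref{sec:results} states the results. Section~\ref{sec:final} returns to the original scaling and lists what remains open. The proofs are in the appendices.

\section{Folded Nodes}\label{sec:det}

After blow-up, and omitting terms of order $\sqrt\epsilon$ in the ratio $\epsilon$ of time scales, the \texttt{normal form} of a folded node is \cite[Section~4]{BGK12}
\begin{equation}\label{eq:det}
\dot x=y-x^2\;,\qquad \dot y=-(1+\mu)x-z\;,\qquad z=\mu s/2\;.
\end{equation}
The \texttt{weak canard} is the solution $(x^w,y^w)=(-z,z^2-\mu/2)$.

If we set $\mu=0$ and freeze $z=z_0<0$, the point $(-z_0,z_0^2)$ is a stable equilibrium. We call its basin of attraction the \texttt{frozen basin}. It contains the whole region $P:=1+2y-2x^2>0$, by LaSalle's principle: the function $2(x+z_0)^2+P-1-\log P$ has derivative $2z_0(P-1)^2/P$.

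Let $\omega=\sqrt{1+\mu}$ and put
\begin{equation}\label{eq:change}
x=x^w+\omega\xi\;,\qquad y=y^w+\omega^2\eta\;,\qquad
(\tilde s,\tilde z,\tilde\mu)=(\omega s,\,z/\omega,\,\mu/\omega^2)\;.
\end{equation}
Dropping tildes, $\zeta=(\xi,\eta)$ solves $\dot\xi=\eta-\xi^2+2z\xi$, $\dot\eta=-\xi$, with $z=\mu s/2$. Define
\[
Q=(1+2\eta-2\xi^2)e^{-2\eta}\;,\qquad m(d\zeta)=e^{-2\eta}\,d\xi\,d\eta\;.
\]
For $z=0$ the function $Q=1-2|\zeta|^2+\cO(|\zeta|^3)$ is a first integral, and the origin is its only critical point. The levels $0<Q<1$ are closed orbits, and the parabola $Q=0$ is the \texttt{separatrix}. For every $z$, the divergence of the vector field with respect to $m$ equals $2z$. The \texttt{weighted area}
\[
A(q)=m\{Q>q\}\;,\qquad 0\le q\le1\;,
\]
stays finite up to the separatrix, where $A_*:=A(0)=e\sqrt{\pi/8}$. Given $\rho>0$, we also set
\begin{equation}\label{eq:DS}
D(q)=(1+\rho^2)\,qA(q)+(2+4\rho^2)\int_q^1A\;,\qquad
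S(q)=\int_q^1\frac AD\;,\qquad S_*=S(0)\;.
\end{equation}
We write $f\asymp g$ if $f/g$ is bounded above and below by positive constants. Each of $A$, $D$, $S$ is $\asymp1-q$.

\section{Stochastic Folded Nodes}\label{sec:results}

\subsection{Set-Up}

As in \cite[Section~6]{BGK12}, we consider
\begin{equation}\label{eq:sde}
dx=(y-x^2)\,ds+\sigma\,dW^{(1)}\;,\qquad
dy=[-(1+\mu)x-z]\,ds+\sigma'\,dW^{(2)}\;,
\end{equation}
with $z=\mu s/2$ and independent Brownian motions. The ratio $\rho=\sigma'/\sigma$ stays in a fixed compact subset of $(0,\infty)$. The process starts at a fixed $z_0\in(-1,0)$, from a point in a fixed compact subset of the frozen basin. Positive constants $c,C$ may depend on these data, but not on $\mu$ or $\sigma$.

In the normal form, the fast jump appears as a blow-up in finite time. We define the \texttt{jump time} $\tau$ as the value of $z$ at which the solution blows up, and we write
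\[
\lambda=\sigma^2/\sqrt\mu\;,\qquad \hat z=|z|+\sqrt\mu\;.
\]

The change of variables \eqref{eq:change} turns \eqref{eq:sde} into
\begin{equation}\label{eq:main}
d\xi=(\eta-\xi^2+2z\xi)\,ds+\sigma\,dW^{(1)}\;,\qquad
d\eta=-\xi\,ds+\rho\sigma\,dW^{(2)}\;,
\end{equation}
where $(\sigma,\rho)$ stands for the former $(\sigma\omega^{-3/2},\rho/\omega)$. It preserves $z^2/\mu$, maps covariance tubes to covariance tubes with the same $r/\sigma$, and changes all parameters by factors $1+\cO(\mu)$. Such factors do not affect the results below, so the proofs are carried out for \eqref{eq:main}.

\subsection{Covariance Tubes}

Let $(x^{\det},y^{\det})$ solve \eqref{eq:det} with the same initial condition as \eqref{eq:sde}, and let $V$ solve
\begin{equation}\label{eq:V}
\dot V=BV+VB^T+\Sigma\;,\qquad
B=\begin{pmatrix}-2x^{\det}&1\\-(1+\mu)&0\end{pmatrix},\qquad
\Sigma=\begin{pmatrix}1&0\\0&\rho^2\end{pmatrix}.
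\end{equation}
The initial value of $V$ lies in a fixed compact set of positive definite matrices. The \texttt{covariance tube} $\cB(r)$ of \cite{BGK12} is the set where the deviation $d=(x-x^{\det},y-y^{\det})$ satisfies $\langle d,V^{-1}d\rangle<r^2$. Let $\tau_{\cB(r)}$ be the value of $z$ at the first exit from it.

\begin{thm}[Concentration up to the critical intensity]\label{thm:tube}
There are $\mu_0,r_0,C>0$ such that for $\mu\le\mu_0$, $z_0\le z\le\sqrt\mu$ and $\sigma\le r\le r_0\hat z^{1/2}$,
\[
\P\{\tau_{\cB(r)}<z\}\le\frac C\mu\Bigl(\frac r\sigma\Bigr)^{C}
\exp\Bigl\{-\frac{r^2}{2\sigma^2}\bigl(1-Cr\hat z^{-1/2}\bigr)\Bigr\}\;.
\]
\end{thm}

The proof is in Appendix~\ref{app:tube}. At $z=\sqrt\mu$ all $r\le r_0\mu^{1/4}$ are allowed, and the relative error in the exponent is $\cO(r\mu^{-1/4})$. In \cite[Theorem~6.2]{BGK12} the corresponding quantities are $r_0\mu^{3/4}$ and $\cO(r\mu^{-3/4})$.

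The power $1/4$ cannot be lowered. For $\sigma=\mu^{1/4}|\log\mu|$, Theorem~\ref{thm:strong} shows that paths blow up before $z=0$ with probability tending to one. Hence no bound of the above form, with a fixed positive constant in the exponent, holds for $r=\mu^{1/4}|\log\mu|^2$.

\subsection{Early Jumps}

Fix $0<h\le1$. Following \cite{BGK12}, let $\tau_{\cD}$ be the first $z\ge\sqrt\mu$ at which the path is not in the tube $\cD=\{(x-x^w)^2+(y-y^w)^2<h^2z\}$. Set
\[
p(z)=\frac{h^2z\sqrt\mu}{\sqrt{2\pi}\,(\sigma^2+\sigma'^2)}\,e^{-2z^2/\mu}\;.
\]

\begin{thm}[Optimal escape estimate]\label{thm:escape}\hfill
\begin{itemize}
\item[(a)] If $\sigma\le\mu^{1/4}$ and $2\sqrt\mu\le z\le1$, then
$\P\{\tau_\cD>z\}\le C\,p(z)\,e^{4\sigma'^2z/\mu}$.
\item[(b)] If $z\to0$, $z/\sqrt\mu\to\infty$ and $p(z)\to p\in(0,\infty)$, then $\P\{\tau_\cD>z\}\to1-e^{-p}$.
\end{itemize}
\end{thm}

Part (a) is proved in Appendix~\ref{app:density} and part (b) in Appendix~\ref{app:weak}. In the situation of (b) we have $\sigma'^2z/\mu\to0$, so (a) is attained up to a constant factor when $p\le1$. For $z\le1$ one recovers \eqref{eq:old}, with $\gamma_2=0$, by raising the bound in (a) to the power $1/|\log\sigma|$.

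\subsection{The Law of the Jump Time}

The next three theorems concern sequences of parameters with
\begin{equation}\label{eq:range}
\mu\to0\;,\qquad \mu|\log\sigma|\to0\;,\qquad \sigma^2|\log\mu|\to0\;.
\end{equation}
This includes $\sigma=\mu^\alpha$ for every $\alpha>0$. We write $\Rightarrow$ for convergence in law, and $\mathsf G$ for a \texttt{Gumbel variable}, $\P\{\mathsf G\le x\}=\exp(-e^{-x})$.

\begin{thm}[Weak noise]\label{thm:weak}
Assume \eqref{eq:range} and $\lambda\to0$. Then $\P\{\tau>0\}\to1$ and
\[
\frac{2\tau^2}{\mu}-\log\frac{e\sqrt\mu}{4\pi(\sigma^2+\sigma'^2)}\;\Rightarrow\;\mathsf G\;.
\]
\end{thm}

For the critical case, define $a$ on $[0,A_*)$ by $a(A(q))=4|A'(q)|D(q)$. By Lemma~\ref{lem:corr} below, $a$ is smooth, and $a(j)=2\pi(1+\rho^2)j+\cO(j^2)$. For fixed $\lambda$ and $\rho$, consider
\begin{equation}\label{eq:limit}
dj_t=\bigl[\lambda a'(j_t)+4(t-\rho^2\lambda)j_t\bigr]dt+\sqrt{2\lambda a(j_t)}\,dW_t\;,
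\end{equation}
with a two-sided Brownian motion $W$ and absorption at $A_*$. The drift is locally Lipschitz and the diffusion coefficient is locally $\frac12$-H\"older, so pathwise uniqueness and the comparison principle hold \cite[Propositions~5.2.13 and 5.2.18]{KS}. Hence the solution $j^K$ with $j^K_{-K}=0$ increases, as $K\to\infty$, to a process $j^\infty$. Let $\vartheta_l=\inf\{t\colon j_t^\infty\ge l\}$ and $\vartheta(\lambda,\rho)=\lim_{l\uparrow A_*}\vartheta_l$.

\begin{thm}[Critical noise]\label{thm:crit}
If $\mu\to0$ and $(\lambda,\rho)\to(\lambda_0,\rho_0)$ with $0<\lambda_0<\infty$, then $\vartheta(\lambda_0,\rho_0)$ is almost surely finite and $\tau/\sqrt\mu\Rightarrow\vartheta(\lambda_0,\rho_0)$.
\end{thm}

\begin{thm}[Strong noise]\label{thm:strong}
Assume \eqref{eq:range} and $\lambda\to\infty$. Then
\begin{equation}\label{eq:lln}
\frac{S_*\tau}{\sigma^2\log(\sigma^4/\mu)}\to-1\qquad\text{in probability.}
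\end{equation}
If in addition $\sigma=\cO(|\log\mu|^{-3})$, then
\begin{equation}\label{eq:gumbel2}
-\frac{S_*\tau}{\sigma^2}-\log\bigl(c_*\lambda^2\log^2\lambda\bigr)\;\Rightarrow\;\mathsf G\;,
\qquad c_*=\frac{16\,e^{1-\rho^2S_*}}{\sqrt{2\pi}\,(1+\rho^2)S_*^3}\;.
\end{equation}
\end{thm}

These theorems are proved in Appendices~\ref{app:weak}--\ref{app:strong}. The picture behind them is that the weighted area enclosed by the current oscillation follows \eqref{eq:limit}, and that the path jumps when this area reaches $A_*$. Weak noise creates an exponentially distributed area of order $\lambda$, which the drift then multiplies by $e^{2z^2/\mu}$. Strong noise carries the path over a slowly decreasing barrier.

\section{Final Remarks}\label{sec:final}

The noise intensity before blow-up is $\epsilon^{3/4}$ times the one used here \cite[Section~6.1]{BGK12}. In the original scaling, the critical intensity is therefore $\epsilon^{3/4}\mu^{1/4}$, while the earlier theory required intensities below $(\epsilon\mu)^{3/4}$. In particular, fluctuations remain small at $\sigma=\mu^{3/4}$, contrary to what the discussion after Theorem~6.2 in the preprint version of \cite{BGK12} suggests.

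Some questions remain open. We have not optimised the power of $r/\sigma$ in Theorem~\ref{thm:tube}. For $|\log\mu|^{-3}\ll\sigma\ll|\log\mu|^{-1/2}$ we obtain the location of the jump but not its fluctuations. For noise exponentially small in $1/\mu$ we prove no limit law. Finally, like \cite{BGK12}, we work with the truncated normal form, and we do not treat the terms of order $\sqrt\epsilon$ or the global return.

\appendix

\section{Proof of Theorem \ref{thm:tube} (Covariance Tubes)}\label{app:tube}

The following conventions hold in all appendices. Durations are measured in the time $s$, and ``w.h.p.'' means with probability tending to one. Events involving $\zeta_s$ include the condition that no blow-up has occurred, and compactly supported functions of $\zeta_s$ are zero after blow-up. The generator of \eqref{eq:main} is $\cL=\cL_0+z\cL_1+\sigma^2\cL_2$, where
\[
\cL_0=(\eta-\xi^2)\partial_\xi-\xi\partial_\eta\;,\qquad
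\cL_1=2\xi\partial_\xi\;,\qquad
\cL_2=\tfrac12(\partial_\xi^2+\rho^2\partial_\eta^2)\;.
\]
We put $\cA=\partial_s+\cL$ and $\Gamma(f)=f_\xi^2+\rho^2f_\eta^2$.

In this appendix $z_0\le z\le\sqrt\mu$. The deviation $\zeta-\zeta^{\det}$ solves \eqref{eq:main} with $z$ replaced by $\alpha=z-\xi^{\det}$. We write $\cA^\alpha$ for the corresponding operator. The matrix in \eqref{eq:V} becomes $B=\bigl(\begin{smallmatrix}2\alpha&1\\-1&0\end{smallmatrix}\bigr)$. The covariance estimates in the first lemma are essentially \cite[Theorem~6.1]{BGK12}; we give a short proof under our assumptions.

\begin{lem}\label{lem:cov}
For small $\mu$ we have $|\zeta^{\det}_s|\le Ce^{-c(s-s_0)}$, and both eigenvalues of $V$ are $\asymp1/\hat z$. Moreover $v=\frac12\operatorname{Tr}V$ satisfies $|\dot v|\le C$ and $\|V-v\Id\|\le C$.
\end{lem}

\begin{proof}
The form $H=\xi^2+2z\xi\eta+\eta^2$ is $\asymp|\zeta|^2$. Along the deterministic solution, and also along solutions of $\dot\zeta=B\zeta$,
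\[
\dot H=\bigl[2z+\cO(\mu+|\zeta^{\det}|)\bigr]H\;.
\]
The whole time interval has length $\cO(1/\mu)$. By continuous dependence, for any $\varepsilon>0$ and small $\mu$ we have $|\zeta^{\det}|\le\varepsilon$ at a time $s_1=s_0+\cO(1)$. As long as $\int_{s_1}^s|\zeta^{\det}|\le1$, it follows that $|\zeta_s^{\det}|\le C\varepsilon\exp\int_{s_1}^sz\le C\varepsilon e^{-|z_0|(s-s_1)/4}$. For small $\varepsilon$ the integral thus never reaches $1$, which proves the first claim. In particular $|\alpha|\le C\hat z$ and $|\dot\alpha|\le C\hat z^2$.

It also follows that both singular values of the principal solution of $\dot\zeta=B\zeta$ are $\asymp\exp\int z$. Hence the eigenvalues of $V$ are of order
\[
e^{2(z^2-z_0^2)/\mu}+\frac1\mu\int_{z_0}^ze^{2(z^2-u^2)/\mu}\,du\asymp\frac1{\hat z}\;,
\]
and $\dot v=2\alpha V_{11}+(1+\rho^2)/2$ is bounded. Finally, $w=\frac12(V_{11}-V_{22})+iV_{12}$ satisfies
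\[
\dot w=(2\alpha-2i)(w+g)\;,\qquad g=\frac{2\alpha v+(1-\rho^2)/2}{2\alpha-2i}\;.
\]
Here $g=\cO(1)$ and $\dot g=\cO(\hat z)$. Variation of constants gives
$|w+g|\le C+C\mu^{-1}\int_{z_0}^z(|u|+\sqrt\mu)e^{2(z^2-u^2)/\mu}du\le C$.
\end{proof}

We now add the higher-order part of the first integral to the quadratic form of the tube. Let
\[
R=\tfrac12(1-Q)-|\zeta|^2=\cO(|\zeta|^3)\;,\qquad N=\langle\zeta,V^{-1}\zeta\rangle+R/v\;.
\]
For small $\zeta$ we have $N=\langle\zeta,V^{-1}\zeta\rangle(1+\cO(|\zeta|))\asymp\hat z|\zeta|^2$.

\begin{lem}\label{lem:lyap}
There are $\delta_0,C_1,k>0$ with the following property. For $\delta\le\delta_0$, let $\gamma=\frac12-C_1\delta\ge\frac14$ and $f(n)=\int_0^ne^{\gamma u}(1+u)^{-k}du$. Then
\[
\cA^\alpha f(N/\sigma^2)\le\hat z\,\bigl[C-cf(N/\sigma^2)\bigr]\qquad\text{for }|\zeta|\le\delta\;.
\]
\end{lem}

\begin{proof}
Let $G=\langle V^{-1}\zeta,\Sigma V^{-1}\zeta\rangle\asymp\hat z^2|\zeta|^2$. Since $\cL_0Q=0$, we have $\cL_0R=2\xi^3$. Therefore
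\[
(\partial_s+\cL_0+\alpha\cL_1)N
=-G-2\xi^2\bigl((V^{-1}-v^{-1}\Id)\zeta\bigr)_1+\frac{\alpha\cL_1R}{v}-\frac{\dot vR}{v^2}\;.
\]
By Lemma~\ref{lem:cov}, $V^{-1}-v^{-1}\Id=\cO(\hat z^2)$, and each of the last three terms is $\cO(\hat z^2|\zeta|^3)=\cO(\delta G)$. Also $\Gamma(N)=4G(1+\cO(\delta))$ and $\cL_2N=\cO(\hat z)$. With $n=N/\sigma^2$ and $C_1$ large, this gives
\[
\cA^\alpha f=f'\Bigl[\cO(\hat z)+\frac{\Gamma(N)}{2\sigma^2}\Bigl(\gamma-\frac k{1+n}-\frac12+\cO(\delta)\Bigr)\Bigr]
\le\hat zf'\Bigl[C-\frac{ckn}{1+n}\Bigr]\;.
\]
Choose $k$ so that the last bracket is at most $-1$ for $n\ge1$, and use $f\le Cf'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tube}]
Up to time $z\wedge\tau_{\cB(r)}$, the deviation is at most $\delta=Cr\hat z^{-1/2}$, and $\delta\le\delta_0$ if $r_0$ is small. By Lemma~\ref{lem:lyap}, the expectation of $f$ at that time is at most $C\int\hat z\,ds\le C/\mu$. On the boundary of the tube, $n\ge(1-C\delta)r^2/\sigma^2\ge\frac12$. Since $f(n)\ge ce^{\gamma n}n^{-k}$ for $n\ge\frac12$, Markov's inequality gives the result.
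\end{proof}

The same lemma controls the approach to the fold for all noise intensities considered.

\begin{cor}\label{cor:start}
Assume \eqref{eq:range}, and let $\max(\sqrt\mu,\sigma^2)\le Z\le|z_0|/2$. There is an event $\cE(Z)$, determined by the path up to $z=-Z$, on which $Q\ge\frac34$ for $z_0/2\le z\le-Z$, and such that
\[
\P(\cE(Z)^c)\le C\lambda^2e^{-cZ/\sigma^2}\;,\qquad
\E\bigl[|\zeta|^2;\cE(Z)\bigr]\le C\sigma^2/Z\quad\text{at }z=-Z\;.
\]
\end{cor}

\begin{proof}
Fix a small $\delta\le\delta_0$. Let $T$ be the first time the deviation reaches size $\delta$, and let $\cE(Z)$ be the event that this has not happened by $z=-Z$. For $z\ge z_0/2$ we have $|\zeta^{\det}|\le Ce^{-c/\mu}=o(\sigma)$, which gives the claim on $Q$.

Dynkin's formula for $f\exp(c\int\hat z)$ and Lemma~\ref{lem:lyap} give $\E[f(n_s);s<T]\le C$. As $f(n)\ge cn$, the moment bound follows. At time $T$ we have $f\ge ce^{c\hat z/\sigma^2}$. So for $Z'\ge Z$, Dynkin's formula bounds the probability that $T$ occurs while $Z'\le|z|\le2Z'$ by $C(Z'^2/\mu)e^{-cZ'/\sigma^2}$. Sum over $Z'=2^iZ$, $i\ge0$.
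\end{proof}

\section{Proof of Theorem \ref{thm:escape}(a) (Escape Estimate)}\label{app:density}

Write $\cL=\sigma^2\cL_m+\cX$, where
\[
\cL_m=\cL_2-\rho^2\partial_\eta\;,\qquad \cX=\cL_0+z\cL_1+\rho^2\sigma^2\partial_\eta\;.
\]
The operator $\cL_m$ is symmetric in $L^2(m)$. The vector field $\cX$ has $m$-divergence $\beta=2z-2\rho^2\sigma^2$.

\begin{lem}[Density bounds]\label{lem:density}
Let $t<s$ and let $E\subset\R^2$ be a Borel set.
\begin{itemize}
\item[(a)] $\int\P^{t,\zeta}\{\zeta_s\in E\}\,m(d\zeta)\le m(E)\exp(-\int_t^s\beta)$.
\item[(b)] If $\Delta$ is a disc and $\int_t^s|\beta|\le K$, then for all $\zeta\in\Delta$,
\[
\P^{t,\zeta}\{\zeta_s\in E,\ \zeta_u\in\Delta\text{ for }t\le u\le s\}\le\frac{C(\Delta,K)}{\sigma^2(s-t)}\,m(E)\;.
\]
\end{itemize}
\end{lem}

\begin{proof}
(a) Fix the noise. The map $\Phi\colon\zeta_t\mapsto\zeta_s$ is smooth and injective on the open set where no blow-up occurs, with Jacobian $\exp\int_t^s(2z-2\xi)$. Let $w=W^{(2)}_s-W^{(2)}_t$. Since $-\int_t^s\xi=\eta_s-\eta_t-\rho\sigma w$, the map $\Phi$ multiplies $m$ by the constant $\exp(\int_t^s2z-2\rho\sigma w)$. Thus $m(\Phi^{-1}E)\le m(E)\exp(2\rho\sigma w-\int_t^s2z)$. Take expectations.

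(b) We follow Nash \cite{Nash}. Let $u$ solve the backward or the forward Kolmogorov equation in $L^2(\Delta,m)$, with Dirichlet conditions and datum $u_0$. The operators are $\sigma^2\cL_m+\cX$ and $\sigma^2\cL_m-\cX-\beta$. In both cases, in terms of the elapsed time $\theta$,
\[
\frac d{d\theta}\|u\|_2^2\le-\sigma^2\int\Gamma(u)\,dm+|\beta|\,\|u\|_2^2\;,\qquad \|u\|_1\le e^K\|u_0\|_1\;.
\]
The $L^1$ bound follows from (a) in the backward case, and from loss of mass in the forward case. On $\Delta$ the measure $m$ is comparable to Lebesgue measure, so Nash's inequality $\|u\|_2^4\le C\|\nabla u\|_2^2\|u\|_1^2$ applies. Integrating gives $\|u\|_2^2\le C\|u_0\|_1^2/(\sigma^2\theta)$. By duality, the transition operator over either half of $[t,s]$ maps $L^1$ to $L^2$ and $L^2$ to $L^\infty$, with norms at most $C(\sigma^2(s-t))^{-1/2}$. Compose the two halves.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:escape}(a)]
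On $\sqrt\mu\le z\le2\sqrt\mu$ we have $\int|\beta|\le C$. By Lemma~\ref{lem:density}(b), the paths that have stayed in $\cD$ have $m$-density at most $C/\lambda$ at $z=2\sqrt\mu$. By Lemma~\ref{lem:density}(a), their density at a later time $z$ is at most $C\lambda^{-1}\exp\{(-2z^2+4\rho^2\sigma^2z)/\mu\}$. The cross-section of $\cD$ has measure at most $Ch^2z$. Undoing \eqref{eq:change} turns $\rho^2\sigma^2z/\mu$ into $\omega^{-4}\sigma'^2z/\mu\le\sigma'^2z/\mu$.
\end{proof}

\section{Averaging and the Separatrix}\label{app:tools}

\subsection{Averaging}

On $\{Q>0\}$, let $\langle g\rangle$ denote the time average of $g$ over the closed orbits of $\cL_0$. We write $F\lesssim G$ if $|F|\le C(1+|\log Q|)^CG$, and likewise for functions of $q$. Put
\[
g_1=\cL_1Q\;,\qquad g_2=\cL_2Q\;,\qquad g_3=\tfrac12\Gamma(Q)\;.
\]

\begin{lem}\label{lem:corr}
The function $A$ is analytic on $(0,1]$, with $A'(1)=-\pi/2$, $|A'|\asymp(1+|\log q|)^{1/2}$ and $A^{(k+1)}\lesssim q^{-k}$ for each $k\ge0$. For continuous $g$ and $q>0$,
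\begin{equation}\label{eq:coarea}
\int_{Q>q}g\,dm=\int_q^1\langle g\rangle|A'|\;.
\end{equation}
There are smooth functions $\chi_i$ on $\{Q>0\}$ with $\cL_0\chi_i=\langle g_i\rangle-g_i$ and $\nabla^k\chi_i\lesssim Q^{-k}$ for each $k\ge0$. Near the origin, $\chi_1=-4\xi\eta+\cO(|\zeta|^3)$ and $\chi_3=\cO(|\zeta|^2)$.
\end{lem}

\begin{proof}
Let $P=1+2\eta-2\xi^2$. Define $v=2\xi$, and $w$ by $w^2/2=P-1-\log P$, with the sign of $P-1$. Then $(v,w)$ maps $\{Q>0\}$ analytically and diffeomorphically onto $\R^2$, and $Q=e^{-(v^2+w^2)/2}$. Let $\partial_\varphi=w\partial_v-v\partial_w$ be the angular derivative and $\Theta=w/(P-1)>0$. From $\cL_0v=P-1$, $\cL_0P=-vP$ and $dP/dw=\Theta P$ we get
\[
\cL_0=\Theta^{-1}\partial_\varphi\;,\qquad dm=\tfrac14\Theta\,dq\,d\varphi\;.
\]
This gives $|A'|=\frac14\int_0^{2\pi}\Theta\,d\varphi$ and \eqref{eq:coarea}. The angular integral is an even analytic function of the radius, hence analytic in $q$. We have $\Theta(0)=1$, $\Theta\sim|w|$ as $w\to-\infty$, and $\Theta\sim2/w$ as $w\to+\infty$. This gives the value and the order of $A'$.

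Let $\mathrm r_\theta$ be the flow of $\partial_\varphi$. The function $h_i=\Theta(\langle g_i\rangle-g_i)$ has angular mean zero. So
\[
\chi_i=\frac1{2\pi}\int_0^{2\pi}(\theta-\pi)\,h_i\circ\mathrm r_\theta\,d\theta
\]
is the solution of $\partial_\varphi\chi_i=h_i$ with angular mean zero. Near the origin $(v,w)=2\zeta+\cO(|\zeta|^2)$, $h_1=v^2-w^2+\cO(|\zeta|^3)$ and $h_3=\cO(|\zeta|^2)$. The expansions of $\chi_1,\chi_3$ follow.

Consider the algebra of smooth functions of $(v,w)$ that grow at most polynomially together with all their derivatives. It contains $P$ and $\Theta^{\pm1}$, since for $|w|\ge1$ their derivatives are polynomials in $w^{\pm1}$, $P$ and $1/(P-1)$. It therefore contains $\eta$, then $e^{-2\eta}$ because $\eta>-\frac12$, and then the $g_i$. It is stable under integration over rotations, so it contains $A'(Q)^{\pm1}$, $\langle g_i\rangle$ and $\chi_i$. The derivative bounds now follow from $P\ge Q/e$ and
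\[
\partial_\eta=\frac2{\Theta P}\partial_w\;,\qquad
\partial_\xi=2\partial_v-\frac{2v}{\Theta P}\partial_w\;,\qquad
\partial_q=-\frac{v\partial_v+w\partial_w}{q(v^2+w^2)}\;.\qedhere
\]
\end{proof}

Below, primes denote derivatives in $q$, and a function $f(s,q)$ is identified with $f(s,Q(\zeta))$. Set $L=-\beta/2\sigma^2=\rho^2-z/\sigma^2$.

\begin{lem}\label{lem:avg}
For smooth $f$, let $\cC f=(z\chi_1+\sigma^2\chi_2)f'+\sigma^2\chi_3f''$. Then
\begin{equation}\label{eq:avg}
\cA(f+\cC f)=\partial_sf+\Lb f+\cR f\;,\qquad
\cR f=(\partial_s+z\cL_1+\sigma^2\cL_2)\,\cC f\;,
\end{equation}
where, with $j=A(q)$,
\begin{equation}\label{eq:Lbar}
\Lb f=\frac{2\sigma^2}{|A'|}\bigl[(Df')'+LAf'\bigr]
=\frac{\sigma^2}2\partial_j(a\,\partial_jf)+\beta j\,\partial_jf\;.
\end{equation}
\end{lem}

\begin{proof}
Since $\cL f=(zg_1+\sigma^2g_2)f'+\sigma^2g_3f''$, identity \eqref{eq:avg} holds with $\Lb f=\langle\cL f\rangle$. To compute this average, we integrate by parts over $\{Q>q\}$, using $\int(Q-q)\,dm=\int_q^1A$. This gives
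\[
\int\cX Q\,dm=-\beta\int_q^1A\;,\qquad \int Q_\eta\,dm=2\int_q^1A\;.
\]
A direct calculation shows $\cL_mQ=-2(1+\rho^2)Q-(1+3\rho^2)Q_\eta$. Hence
\[
\int\cL_mQ\,dm=-2D(q)\;,\qquad
\int\Gamma(Q)\,dm=-2\int(Q-q)\cL_mQ\,dm=4\int_q^1D\;.
\]
Differentiating in $q$ and using \eqref{eq:coarea}, we find that the averages of $\cX Q$, $\cL_mQ$ and $g_3$ are $-\beta A/|A'|$, $2D'/|A'|$ and $2D/|A'|$. This proves \eqref{eq:Lbar}.
\end{proof}

\subsection{From the Separatrix to Blow-Up}

Averaging degenerates at $Q=0$, so this region needs separate arguments. On $\{Q\ge-1\}$ we have $\eta\ge-1$ and $\xi^2e^{-2\eta}\le1$. Hence the $g_i$ are bounded there, and
\begin{equation}\label{eq:slow}
dQ=\cO(|z|+\sigma^2)\,ds+dM\;,\qquad d[M]=\sigma^2\Gamma(Q)\,ds=\cO(\sigma^2)\,ds\;,
\end{equation}
with a continuous martingale $M$. It also follows that
\begin{equation}\label{eq:tail}
m\{Q\ge-1,\ \eta>Y\}\le2e^{-Y}\;,\qquad \lim_{\delta\to0}m\{|Q|\le\delta\}=0\;.
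\end{equation}

Call a time interval \texttt{quiet} if the increments of $\sigma W^{(1)}$ and $\rho\sigma W^{(2)}$ over its subintervals of length at most $1$ are at most $\frac1{10}$ in absolute value. An interval of length $t$ is quiet except with probability $C(1+t)e^{-c/\sigma^2}$. In this subsection $|z|\le\frac1{30}$, $\sigma$ is small, and $0<\delta\le e^{-10}$.

\begin{lem}\label{lem:path}
Let $I$ be a quiet interval before blow-up.
\begin{itemize}
\item[(a)] If $|z|\le\delta$ and $Q\le-\delta$ on $I$, then $|I|<20|\log\delta|$.
\item[(b)] Let $Y\ge6$. If $\eta\ge6$ on $I$, and $\eta\le Y$ at the integer times in $I$, then $|I|\le5Y$.
\end{itemize}
\end{lem}

\begin{proof}
(a) Let $\ell=|\log\delta|$. For $|\xi|\le\ell$, the drift of $\xi$ is at most $-\frac12+2\delta\ell\le-\frac14$. For $|\xi|\ge\ell$ we have $\eta\le\xi^2/2$, since otherwise $|Q|\le\xi^2e^{-\xi^2}<\delta$. The drift is then at most $-\xi^2/4$.

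On each unit subinterval, subtract the noise increment from $\xi$. The resulting function $\tilde\xi$ has derivative at most $-\frac14$, and at most $-\tilde\xi^2/5$ when $|\tilde\xi|\ge\ell+1$. So $\xi\le\ell+2$ after one unit of time, and $\xi$ loses at least $\frac18$ in each further unit. Once $\xi\le-\ell-1$, it blows up within one unit. The total is at most $16\ell+27<20\ell$.

(b) In the strip $|\xi|\le2$ the drift of $\xi$ exceeds $1$. During a stay of length $t$ in the strip, $\xi$ therefore gains at least $0.9t-0.1$. So once $\xi\ge-1$, it reaches $2$ within four units of time, and it remains at least $1$ afterwards. Thus $I$ consists of a first part with $\xi<-1$, a middle part of length at most $4$, and a last part with $\xi\ge1$. Over a time $t$, $\eta$ gains at least $0.9t-0.1$ in the first part and loses at least as much in the last part. Each of these parts therefore has length at most $2Y$.
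\end{proof}

Let $\cK=\{Q\ge-1,\ \eta\le6\}$, a compact set. We fix a disc $\Delta$ and a time $t_0\in(0,1)$ such that, on a quiet interval, a path starting in $\cK$ stays in $\Delta$ for time $t_0$. Note that $\Gamma(Q)\ge c$ on $\Delta\cap\{Q\le\frac12\}$.

\begin{cor}\label{cor:short}
Suppose that $(|z|+\sigma)|\log\delta|=o(\delta)$ during the times considered. The following hold w.h.p., uniformly in the starting point.
\begin{itemize}
\item[(a)] From $Q=-2\delta$, the path blows up within time $20|\log\delta|$, and $Q\ge-3\delta$ until then.
\item[(b)] From $Q=\delta$, the path reaches $\cK$ within time $6|\log\delta|$, and $\delta/2\le Q\le2\delta$ until then.
\end{itemize}
\end{cor}

\begin{proof}
W.h.p.\ the interval is quiet, and by \eqref{eq:slow} $Q$ changes by $o(\delta)$ on it before blow-up. Apply Lemma~\ref{lem:path}. In (b) we can take $Y=\log(4/\delta)$, because $Q\le2e^{-\eta}$.
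\end{proof}

The next lemma excludes long canard segments.

\begin{lem}\label{lem:return}
Let $Y\ge6$ and start in $\cK$. Follow the path for time $t$, stopping at blow-up or when $Q$ falls below $-1$. The probability that it avoids $\cK$ during some interval of length greater than $6Y$ is at most $C(1+t)Y(\sigma^{-2}e^{-Y/2}+e^{-c/\sigma^2})$.
\end{lem}

\begin{proof}
Suppose the path is in $\cK$ at time $s_1$. By Lemma~\ref{lem:density}(b), the paths that stay in $\Delta$ for time $t_0$ have $m$-density at most $C\sigma^{-2}$ at time $s_1+t_0$. Since $|\beta|\le\frac1{12}$, Lemma~\ref{lem:density}(a) bounds their density by $C\sigma^{-2}e^{Y/2}$ until $s_1+6Y$. By \eqref{eq:tail}, at each integer time in $[s_1+1,s_1+6Y]$ they lie in $\{Q\ge-1,\eta>Y\}$ with probability at most $C\sigma^{-2}e^{-Y/2}$. If none of these events occurs and $[s_1,s_1+6Y]$ is quiet, Lemma~\ref{lem:path}(b) shows that the path is stopped or visits $\cK$ during $[s_1+1,s_1+6Y]$. Apply the strong Markov property at most $1+t$ times.
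\end{proof}

\begin{prop}\label{prop:layer}
Let $\sigma\to0$, $\delta=\sqrt\sigma$ and $t_*=\sigma^{-11/10}$. Start from $Q=\delta$, and suppose that $z=\cO(\sigma^{5/3})$ for the next $2t_*$ units of time. Then the path blows up within this time w.h.p., uniformly in the starting point.
\end{prop}

\begin{proof}
By Corollary~\ref{cor:short}, we may start in $\cK$ with $0<Q\le2\delta$, and it suffices to show that w.h.p.\ the path blows up or reaches $Q=-2\delta$ within time $t_*$. Consider the event that it does neither. The drift in \eqref{eq:slow} contributes $\cO(\sigma^{17/30})=o(\delta)$, so $M\ge-5\delta$ throughout.

Outside an event of vanishing probability, the interval is quiet, $Q\le\frac12$ because $\sigma^2t_*\to0$, and the path visits $\cK$ at least every $60|\log\sigma|$ units of time, by Lemma~\ref{lem:return} with $Y=10|\log\sigma|$. After each visit, $[M]$ gains at least $c\sigma^2$ within time $t_0$. So $[M]$ reaches $c\sigma^{9/10}/|\log\sigma|\gg\delta^2$. Since $M$ is a Brownian motion in the time $[M]$, the probability that it stays above $-5\delta$ for this long tends to zero.
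\end{proof}

\section{Proof of Theorems \ref{thm:weak} and \ref{thm:escape}(b) (Weak Noise)}\label{app:weak}

Assume \eqref{eq:range} and $\lambda\to0$. Let $t=z/\sqrt\mu$, and let $J=A(Q)$, with $J=\infty$ if $Q\le0$ or after blow-up. By \eqref{eq:Lbar},
\begin{equation}\label{eq:scaled}
\frac2{\sqrt\mu}(\partial_s+\Lb)=\partial_t+\lambda\,\partial_j(a\,\partial_j\,\cdot\,)+4(t-\rho^2\lambda)j\,\partial_j\;.
\end{equation}

\begin{lem}\label{lem:exp}
Fix $K\ge1$ and let $b_t=2\pi(1+\rho^2)\int_t^Ke^{-2u^2}du$. At $t=K$, the variable $e^{-2K^2}J/\lambda$ converges in law to an exponential variable with mean $b_{-\infty}$. Moreover $\sup_{|t|\le K}J/\lambda$ is tight.
\end{lem}

\begin{proof}
For $\theta>0$, the function
\[
\phi(t,x)=\frac1{1+\theta b_t}\exp\Bigl\{-\frac{\theta e^{-2t^2}x}{1+\theta b_t}\Bigr\}
\]
solves $\phi_t+2\pi(1+\rho^2)(x\phi_x)_x+4tx\phi_x=0$. Let $f=\psi(Q)\phi(t,J/\lambda)$, where $\psi$ is a smooth cut-off equal to $1$ for $q\ge\frac12$ and to $0$ for $q\le\frac14$. We work on a fixed interval $-K'\le t\le K$. By \eqref{eq:scaled}, $\partial_sf+\Lb f=\cO(\lambda\sqrt\mu)$.

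In the variables $(t,\zeta/\sqrt\lambda)$, the function $\mu^{-1/2}\cC f$ and its derivatives are bounded with Gaussian decay, because $\chi_1$ and $\chi_3$ vanish to second order. In the same variables, $\partial_s+z\cL_1+\sigma^2\cL_2$ becomes $\sqrt\mu(\frac12\partial_t+t\cL_1+\cL_2)$. Hence $\cR f=\cO(\mu)$. The interval has duration $\cO(\mu^{-1/2})$, so by \eqref{eq:avg} $\E f$ changes by $o(1)$ on it.

By Corollary~\ref{cor:start}, $\E f=(1+\theta b_{-K'})^{-1}+\cO(1/K')+o(1)$ at $t=-K'$. Letting $\mu\to0$ and then $K'\to\infty$ gives convergence of the Laplace transforms at $t=K$.

For tightness, note that $\cA(J+\lambda)\le C_K\sqrt\mu\,(J+\lambda)$ on $\{Q\ge\frac12\}$ for $|t|\le K$. Now use Corollary~\ref{cor:start} at $t=-K$ and the maximal inequality for nonnegative supermartingales.
\end{proof}

Let $b=\pi\sqrt{2\pi}(1+\rho^2)$, which is the limit of $b_{-\infty}$ as $K\to\infty$. Put
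\[
\tilde J=J+zA'(Q)\chi_1\;,\qquad \theta_z=\frac{e^{-2z^2/\mu}}{b\lambda}\;,\qquad X=\theta_z\tilde J\;.
\]
On compact subsets of $\{Q>0\}$ we have $\tilde J=J(1+\cO(z))$.

\begin{prop}\label{prop:X}
Let $z_1\to0$, and let $\tau'\le z_1$ be stopping times with $\tau'/\sqrt\mu\to\infty$ in probability. Let $g$ be smooth and vanish on $[x_1,\infty)$, where $\limsup x_1/\theta_{z_1}<A(q_1)$ for some $q_1>0$. Then
\[
\E\bigl[g(X_{\tau'});Q_{\tau'}\ge q_1\bigr]\to\int_0^\infty g(x)e^{-x}\,dx\;.
\]
\end{prop}

\begin{proof}
We have $A'\langle g_1\rangle=2A$, and $\chi:=A'\chi_1=2\pi\xi\eta+\cO(|\zeta|^3)$ satisfies $\cL_1\chi=2\chi+\cO(|\zeta|^3)$. Hence on $\{Q\ge q_1\}$,
\[
\cA\tilde J=2z\tilde J+\cO(z^2|\zeta|^3+\mu|\zeta|^2+\sigma^2)\;,\qquad \Gamma(\tilde J)=\cO(|\zeta|^2)\;.
\]
For $0\le z\le z_1$, the function $f=g(X)1_{\{Q\ge q_1\}}$ is smooth, and $|\zeta|^2\le C/\theta_z$ on its support. Thus $\cA f=\cO(z^2\theta_z^{-1/2}+\mu+\sigma^2\theta_z)$.

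We integrate this over $K\sqrt\mu\le z\le z_1$. Since $\partial_s\theta_z^{-1/2}=z\theta_z^{-1/2}$, the first two terms contribute $\cO(z_1)$. The third contributes $\cO(\int_K^\infty e^{-2u^2}du)$, with a constant independent of $K$. Apply Dynkin's formula between $K\sqrt\mu$ and $\tau'\vee K\sqrt\mu$, use Lemma~\ref{lem:exp}, and let $K\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:weak}]
Fix $x\in\R$ and define $z_1>0$ by $A_*\theta_{z_1}=e^{-x}$. Since $A_*/b=e/(4\pi(1+\rho^2))$, this means
\[
\frac{2z_1^2}\mu=\log\frac e{4\pi(1+\rho^2)\lambda}+x\;.
\]
So $z_1\to0$ and $z_1/\sqrt\mu\to\infty$. We must show that $\P\{\tau>z_1\}\to1-\exp(-e^{-x})$. Fix a small $\delta>0$ and split the event according to the value of $Q$ at $z_1$.

By Proposition~\ref{prop:X}, $\P\{Q_{z_1}>\delta\}\to1-\exp(-e^{-x}A(\delta)/A_*)$. By Corollaries~\ref{cor:start} and~\ref{cor:short}(a), $\P\{Q_{z_1}<-3\delta\}\to0$. Finally, apply Lemma~\ref{lem:density}(b) on $-2\le t\le-1$ and Lemma~\ref{lem:density}(a) afterwards. On the event $\cE(\sqrt\mu)$, which holds w.h.p., the $m$-density at $z_1$ is at most
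\[
C\lambda^{-1}\exp\{-2z_1^2/\mu+4\rho^2\lambda z_1/\sqrt\mu\}=\cO(1)\;.
\]
Hence $\P\{-3\delta\le Q_{z_1}\le\delta\}\le Cm\{|Q|\le3\delta\}+o(1)$. Let $\delta\to0$ and use \eqref{eq:tail}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:escape}(b)]
Write $z_1$ for the given $z$. The hypothesis reads $\pi h^2z_1\theta_{z_1}\to p$. It implies \eqref{eq:range}, $\lambda=o(\sqrt\mu)$ and $\theta_{z_1}\to\infty$. By the tightness in Lemma~\ref{lem:exp}, $\tau_\cD/\sqrt\mu\to\infty$ in probability.

On the boundary of $\cD$ we have $X=\pi h^2z\theta_z(1+o(1))$, and $z\theta_z$ decreases for $z\ge\sqrt\mu$. So $X\ge p-o(1)$ at any exit through this boundary before $z_1$. Proposition~\ref{prop:X}, with $\tau'=\tau_\cD\wedge z_1$ and $0\le g\le1$ supported below $p$, gives $\liminf\P\{\tau_\cD>z_1\}\ge1-e^{-p}$. Conversely, $\tau_\cD>z_1$ implies $X_{z_1}\le p+o(1)$. The proposition with $\tau'=z_1$ gives the matching upper bound.
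\end{proof}

\section{Proof of Theorem \ref{thm:crit} (Critical Noise)}\label{app:crit}

We keep the notation $t$ and $J$. For $A(\frac12)<l<A_*$, let $t_l$ be the first value of $t$ after $z=z_0/2$ at which $J\ge l$. Corollary~\ref{cor:start} and Lemma~\ref{lem:density} give, for large $K$ and $t\ge0$,
\[
\limsup_{\mu\to0}\P\{t_l<-K\}\le Ce^{-cK}\;,\qquad
\limsup_{\mu\to0}\P\{t_l>t\}\le Ce^{-cK}+C_KA_*e^{-t^2}\;.
\]
Thus the $t_l$ are tight, uniformly in $l$.

\medskip\noindent\emph{Step 1: $t_l\Rightarrow\vartheta_l$.}
Take $l<l'<A_*$ and stop $J$ at $t_{l'}$. On compact $t$-intervals, its drift and diffusion coefficient are bounded, so the stopped processes are tight. For smooth $f(q)$ we have $\cC f=\cO(\sqrt\mu)$ and $\cR f=\cO(\mu)$. By \eqref{eq:avg} and \eqref{eq:scaled}, every limit point $\bar j$ solves the stopped martingale problem for \eqref{eq:limit} with parameters $(\lambda_0,\rho_0)$. So $\bar j$ solves \eqref{eq:limit}, for some Brownian motion, until the time $\bar\vartheta>-\infty$ at which it reaches $l'$.

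Construct $j^K$ with the same Brownian motion. On $[-K,\bar\vartheta]$ we have $\bar j\ge j^K$, and for a suitable $C=C(l')$ the process $(\bar j_t-j_t^K)\exp\{-\int_{-K}^t(C+4u)\,du\}$ is a supermartingale. Hence
\[
\E[\bar j_t-j^K_t;t<\bar\vartheta]\le l'\exp\int_{-K}^t(C+4u)\,du\longrightarrow0\qquad(K\to\infty)\;.
\]
By the maximal inequality, the convergence is locally uniform in $t$. So $\bar j=j^\infty$ before $\bar\vartheta$. Since $a(l)>0$, the process exceeds $l$ immediately after reaching it. The hitting time of $l$ is therefore almost surely a continuous functional, and $t_l\Rightarrow\vartheta_l$. The uniform tightness shows that $\vartheta$ is finite.

\medskip\noindent\emph{Step 2: from $t_l$ to blow-up.}
Restrict to $|t|\le K$, so that $L$ is bounded, and take $f=\sqrt q$. The function $D'$ is bounded and $D(0)>0$. So there is $q_1=q_1(K)>0$ such that $\Lb f\le-c\sigma^2q^{-3/2}/|A'|$ for $q\le q_1$. On $\{\sqrt\sigma\le Q\le q_1\}$, Lemma~\ref{lem:corr} gives
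\[
\cC f\lesssim\sigma^2Q^{-3/2}\le\sigma f\;,\qquad \cR f\lesssim\sigma^4Q^{-7/2}\le\sigma^3Q^{-3/2}\;.
\]
On this set, therefore, $f+\cC f=f(1+o(1))$ and $\cA(f+\cC f)\le-c\sigma^2$.

Start from $Q=q<q_1$. By optional stopping, the path reaches $Q=\sqrt\sigma$ within time $q^{1/4}/\sigma^2$, except with probability $C(q/q_1)^{1/2}+Cq^{1/4}$. By Proposition~\ref{prop:layer}, it then blows up within time $o(\sigma^{-2})$ w.h.p. Together with the tightness of the $t_l$, this gives, for every $\varepsilon>0$,
\[
\lim_{l\uparrow A_*}\limsup_{\mu\to0}\P\{|\tau/\sqrt\mu-t_l|>\varepsilon\}=0\;.
\]
Since $t_l\Rightarrow\vartheta_l$ and $\vartheta_l\uparrow\vartheta$, the theorem follows.\qed

\section{Proof of Theorem \ref{thm:strong} (Strong Noise)}\label{app:strong}

Let $Z=K\sigma^2\log\lambda$, with $K>3/S_*$ fixed and so large that $\cE(Z)$ holds w.h.p. By Corollary~\ref{cor:start}, we may start at $z=-Z$ from a point with $|\zeta|=o(1)$. From then on, $L$ decreases at the rate $\sigma^2/(2\lambda^2)$.

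\subsection{The Gumbel Law}

Assume $\sigma=\cO(|\log\mu|^{-3})$. Fix $x\in\R$, and consider the time window that ends when
\begin{equation}\label{eq:end}
S_*(L-\rho^2)=\log(c_*\lambda^2\log^2\lambda)+x\;.
\end{equation}
In this window $L\asymp\log\lambda=\cO(\sigma^{-1/3})$. Let $\delta=\sqrt\sigma$, let $T$ be the hitting time of $\{Q=\delta\}$, and put $\bar p(s)=\P\{T>s\}$. We will show that
\begin{equation}\label{eq:rate}
\bar p(s)=\exp\Bigl\{-\int^sk\Bigr\}+o(1)\;,\qquad k=\frac{4A_*}{\pi(1+\rho^2)}\,\sigma^2L^2e^{-S_*L}\;.
\end{equation}
By the choice of $c_*$, the integral of $k$ over the window is
\begin{equation}\label{eq:intk}
\frac{8A_*}{\pi(1+\rho^2)S_*}\lambda^2L^2e^{-S_*L}(1+o(1))\to e^{-x}\;,
\end{equation}
with $L$ given by \eqref{eq:end}. Also $k\le C\sigma^2/\lambda^2$ throughout the window.

\medskip\noindent\emph{Step 1: test functions.}
Fix $\nu\ne0$ with $|\nu|\le1$. For $\delta\le q\le1$, put
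\[
U=LS+\nu A\;,\qquad I(q)=\int_q^1e^{-U}|A'|\;,\qquad u(q)=\int_q^1\frac{e^UI}D\;,\qquad f=\frac u{u(\delta)}\;.
\]
By \eqref{eq:Lbar} and $S'=-A/D$,
\begin{equation}\label{eq:Lf}
\Lb f=k_\nu+2\nu\sigma^2D|f'|\;,\qquad k_\nu=2\sigma^2/u(\delta)\;.
\end{equation}
Laplace's method at $q=1$ gives $I\sim\pi(1+\rho^2)/(2L)$, uniformly for $q\le\frac12$. Since $L\delta\to0$, Laplace's method at $q=\delta$ then gives
\[
u(\delta)\sim\frac{\pi(1+\rho^2)}{2A_*L^2}e^{S_*L+\nu A_*}\;,\qquad\text{so that}\qquad k_\nu\sim e^{-\nu A_*}k\;.
\]
Furthermore $I\asymp\min(1-q,1/L)$. So $|u'|\asymp e^{LS}/(1+LS)$, which is an increasing function of $S$. It follows that $f=o(1)$ for $q\ge\frac12$, and that
\begin{equation}\label{eq:fbounds}
|f'|\le CL\;,\qquad f\le CD|f'|\;,\qquad \sigma^2|f'|\le C\bigl(k_\nu+L\sigma^2D|f'|\bigr)\;.
\end{equation}
For the last bound, distinguish $LS\le1$ from $LS\ge1$.

\medskip\noindent\emph{Step 2: error terms.}
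Writing $e^UI$ as a single integral shows that $0\le\partial_L\log|u'|\le S_*$. Hence $|\partial_sf|\le C\sigma^2\lambda^{-2}f=o(\sigma^2D|f'|)$. Next,
\begin{equation}\label{eq:fder}
|f^{(n)}|+|\partial_Lf^{(n)}|\lesssim\delta^{1-n}|f'|\qquad(1\le n\le4)\;.
\end{equation}
For $q\le\frac12$, this follows by differentiating $u'=-e^UI/D$, using Lemma~\ref{lem:corr}, $I\asymp1/L$ and $L\le1/\delta$. For $q\ge\frac12$, the function $D/(1-q)$ is analytic and positive, and
\[
\frac{I(q)}{1-q}=\int_0^1\bigl(e^{-U}|A'|\bigr)\bigl(1-\theta(1-q)\bigr)\,d\theta\;.
\]
So each derivative in $q$ costs at most a factor $CL$. In both cases a derivative in $L$ costs a bounded factor.

Since $|z|\le\sigma^2/\delta$ and $\mu\le\sigma^4$, Lemma~\ref{lem:corr} and \eqref{eq:fder} give
\[
\cC f\lesssim\sigma^2\delta^{-1}|f'|\;,\qquad \cR f\lesssim\sigma^4\delta^{-3}|f'|=\sigma^{5/2}|f'|\;.
\]
We combine this with \eqref{eq:Lf}, \eqref{eq:fbounds} and $\sigma^{1/2}L=\cO(\sigma^{1/6})$. Uniformly on $\{Q\ge\delta\}$, the function $\hat f=f+\cC f$ then satisfies
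\begin{equation}\label{eq:fhat}
\hat f=f+o(1)\;,\qquad \cA\hat f=\bigl(e^{-\nu A_*}+o(1)\bigr)k+2\bigl(\nu+o(1)\bigr)\sigma^2D|f'|\;.
\end{equation}

\medskip\noindent\emph{Step 3: conclusion.}
Initially $\hat f=o(1)$, and $\E\hat f_{s\wedge T}=1-\bar p(s)+\E[f_s;T>s]+o(1)$. For $\nu<0$, Dynkin's formula and \eqref{eq:fhat} give
\[
1-\bar p(s)\le e^{|\nu|A_*}\int^sk\bar p+o(1)\;.
\]
For $\nu>0$, using $f\le CD|f'|$, they give
\begin{equation}\label{eq:lower}
1-\bar p(s)+\E[f_s;T>s]\ge e^{-\nu A_*}\int^sk\bar p+c\nu\sigma^2\int^s\E[f_{s'};T>s']\,ds'-o(1)\;.
\end{equation}
The left side is at most $1$. So every subinterval of length $\lambda/\sigma^2$ contains a time $s'$ with $\E[f_{s'};T>s']\le C/(\nu\lambda)$. The integral of $k$ over such a subinterval is $\cO(1/\lambda)$. Applying \eqref{eq:lower} at these times and using that $\bar p$ is monotone, we get $1-\bar p(s)\ge e^{-\nu A_*}\int^sk\bar p-o(1)$ for all $s$ in the window.

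As $|\nu|$ can be arbitrarily small, $\bar p=1-\int k\bar p+o(1)$ uniformly. Gronwall's lemma now yields \eqref{eq:rate}. By \eqref{eq:intk}, the limit \eqref{eq:gumbel2} holds with $\tau$ replaced by the value of $z$ at time $T$. Blow-up cannot precede $T$. By Proposition~\ref{prop:layer}, it follows w.h.p.\ within time $2\sigma^{-11/10}$, during which $L$ changes by $o(1)$. This proves \eqref{eq:gumbel2}.\qed

\subsection{The Location of the Jump}

The limit \eqref{eq:gumbel2} implies \eqref{eq:lln}. Passing to subsequences, we may therefore assume $\sigma\ge\Lambda^{-3}$, where $\Lambda=|\log\mu|$. Then $\log(\sigma^4/\mu)\sim\Lambda$, and we must show that blow-up occurs when $S_*L\sim\Lambda$. Put
\[
\kappa=\sigma^2\Lambda\to0\;,\qquad \delta=\kappa^{5/9}\;.
\]
We have $z=\cO(\kappa)$, $\kappa\ge\Lambda^{-5}$ and $\sigma\le\kappa^{3/5}$. So $\kappa/\delta$, $\sigma/\delta$ and $\delta^2/\kappa$ are bounded by positive powers of $\kappa$. In particular, Corollary~\ref{cor:short} applies.

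For fixed $\gamma>0$, let
\[
F=\exp\{\gamma\Lambda(S+\Psi)\}\;,\qquad \Psi=\cC S+\gamma\kappa S'^2\chi_3\;.
\]
By Lemma~\ref{lem:avg} and $\langle g_3\rangle=2D/|A'|$,
\begin{gather*}
\frac{\cA F}{\gamma\Lambda F}=2\sigma^2+2\sigma^2(\gamma\Lambda-L)\frac{A^2}{D|A'|}+\mathrm{Err}\;,\\
\mathrm{Err}=(\partial_s+z\cL_1+\sigma^2\cL_2)\Psi+\tfrac12\gamma\kappa\bigl[\Gamma(S+\Psi)-\Gamma(S)\bigr]\;.
\end{gather*}
For $\delta\le Q\le\frac12$, Lemma~\ref{lem:corr} gives $S^{(n+2)}\lesssim Q^{-n}$ and $\nabla^n\Psi\lesssim\kappa Q^{-n}$. Hence $\mathrm{Err}\lesssim\kappa(\kappa/\delta+\sigma^2/\delta^2)+\mu$, so that $\mathrm{Err}=o(\kappa/|A'|)$. For $Q\ge\frac12$, the vanishing of $\chi_1$ and $\chi_3$ to second order gives $\mathrm{Err}=\cO(\kappa^2|\zeta|^2+\kappa\sigma^2+\mu)=o(\kappa A+\sigma^2)$. Thus, uniformly on $\{Q\ge\delta\}$, we have $\Psi=o(1)$ and
\begin{equation}\label{eq:wkb}
\cA F=2\gamma\kappa F\Bigl[1+o(1)+\bigl(\gamma\Lambda-L+o(\Lambda)\bigr)\frac{A^2}{D|A'|}\Bigr]\;.
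\end{equation}
We may also assume that $\rho$, and hence $S_*$, converges. Strict inequalities involving $S_*$ below refer to its limit.

\medskip\noindent\emph{No jump occurs too early.}
Let $l>\gamma>1/S_*$ and consider the times at which $L\ge l\Lambda$. Since $|A'|=\cO(\log\Lambda)$, the bracket in \eqref{eq:wkb} is negative unless $A=o(1)$, in which case $F=e^{o(\Lambda)}$. So $\cA F\le e^{o(\Lambda)}$. The initial value of $F$ is $e^{o(\Lambda)}$, and the duration is at most $1/\mu=e^\Lambda$. By Dynkin's formula, the probability of reaching $Q=\delta$ during these times is at most $\exp\{\Lambda(1-\gamma S_*+o(1))\}\to0$.

\medskip\noindent\emph{The jump is not delayed.}
Let $0<l<\gamma<1/S_*$. The window $l\Lambda/2\le L\le l\Lambda$, and any fixed fraction of it, has duration $e^{\Lambda(1+o(1))}$. In this window, \eqref{eq:wkb} gives $\cA F\ge\gamma\kappa F\ge e^{-o(\Lambda)}$. So from any point with $Q>\delta$, the mean time until $Q$ reaches $\delta$ or the window ends is at most $e^{\Lambda(\gamma S_*+o(1))}$. Choose $\gamma'$ with $\gamma S_*<\gamma'<1$. By Corollary~\ref{cor:short}(b), from any point of $\cK\cap\{Q>-2\delta\}$ the path reaches $\cK\cap\{|Q|\le2\delta\}$ within time $e^{\gamma'\Lambda}$ w.h.p.

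During the next $t_0$ units of time, the path stays in $\Delta\cap\{|Q|\le\frac12\}$ except with probability $Ce^{-c/\sigma^2}$. On this event $[M]$ gains at least $c\sigma^2$, while the drift in \eqref{eq:slow} contributes $o(\delta)$. A Brownian motion reaches $-5\delta$ within time $c\sigma^2$ with probability at least $e^{-C\delta^2/\sigma^2}$. This is much larger than $e^{-c/\sigma^2}$, and $\delta^2/\sigma^2=\kappa^{1/9}\Lambda$. Hence, from any point of $\cK\cap\{Q>-2\delta\}$, the path reaches $Q=-2\delta$ within time $2e^{\gamma'\Lambda}$ with probability at least $e^{-o(\Lambda)}$.

Now apply Lemma~\ref{lem:return} with $Y=4\Lambda$, from $z=-Z$ to the end of the window. W.h.p.\ the path visits $\cK$ at least every $24\Lambda$ units of time, until it blows up or reaches $Q=-2\delta$. Any fixed initial fraction of the window thus has room for $e^{\Lambda(1-\gamma'+o(1))}$ successive attempts, each of which succeeds with conditional probability at least $e^{-o(\Lambda)}$. So w.h.p.\ the path blows up or reaches $Q=-2\delta$ in that fraction. In the second case, blow-up follows by Corollary~\ref{cor:short}(a). Since $l$ can be taken arbitrarily close to $1/S_*$ in both parts, \eqref{eq:lln} follows.\qed

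\begin{thebibliography}{99}

\bibitem{BE} S.~M. Baer and T.~Erneux. Singular Hopf bifurcation to relaxation oscillations II. \emph{SIAM J. Appl. Math.} 52:1651--1664, 1992.

\bibitem{Benoit} \'E.~Beno\^it. Canards et enlacements. \emph{Publ. Math. IH\'ES} 72:63--91, 1990.

\bibitem{BBZ} B.~Bergeot, N.~Berglund and I.~Zogheib. The dynamic saddle-node bifurcation with noise on the slow variable. \emph{Nonlinearity} 39:075004, 2026.

\bibitem{BV} B.~Bergeot and C.~Vergez. Analytical prediction of delayed Hopf bifurcations in a simplified stochastic model of reed musical instruments. arXiv:2512.23269.

\bibitem{Berglund} N.~Berglund. Noise-induced phase slips, log-periodic oscillations, and the Gumbel distribution. arXiv:1403.7393.

\bibitem{BG02} N.~Berglund and B.~Gentz. Pathwise description of dynamic pitchfork bifurcations with additive noise. \emph{Probab. Theory Related Fields} 122:341--388, 2002.

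\bibitem{BGK12} N.~Berglund, B.~Gentz and C.~Kuehn. Hunting French ducks in a noisy environment. \emph{J. Differential Equations} 252:4786--4841, 2012. Numbering follows arXiv:1011.3193.

\bibitem{BGK15} N.~Berglund, B.~Gentz and C.~Kuehn. From random Poincar\'e maps to stochastic mixed-mode-oscillation patterns. \emph{J. Dynam. Differential Equations} 27:83--136, 2015.

\bibitem{BL} N.~Berglund and D.~Landon. Mixed-mode oscillations and interspike interval statistics in the stochastic FitzHugh--Nagumo model. \emph{Nonlinearity} 25:2303--2335, 2012.

\bibitem{BKW} M.~Br{\o}ns, M.~Krupa and M.~Wechselberger. Mixed mode oscillations due to the generalized canard phenomenon. \emph{Fields Inst. Commun.} 49:39--63, 2006.

\bibitem{Day} M.~V. Day. On the exit law from saddle points. \emph{Stochastic Process. Appl.} 60:287--311, 1995.

\bibitem{FW} M.~I. Freidlin and A.~D. Wentzell. \emph{Random Perturbations of Dynamical Systems}. Third edition, Springer, 2012.

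\bibitem{KS} I.~Karatzas and S.~E. Shreve. \emph{Brownian Motion and Stochastic Calculus}. Second edition, Springer, 1991.

\bibitem{MV} C.~B. Muratov and E.~Vanden-Eijnden. Noise-induced mixed-mode oscillations in a relaxation oscillator near the onset of a limit cycle. \emph{Chaos} 18:015111, 2008.

\bibitem{Nash} J.~Nash. Continuity of solutions of parabolic and elliptic equations. \emph{Amer. J. Math.} 80:931--954, 1958.

\bibitem{PSV} G.~C. Papanicolaou, D.~Stroock and S.~R.~S. Varadhan. Martingale approach to some limit theorems. In \emph{Papers from the Duke Turbulence Conference}, Duke University, 1977.

\bibitem{SW} P.~Szmolyan and M.~Wechselberger. Canards in $\R^3$. \emph{J. Differential Equations} 177:419--453, 2001.

\end{thebibliography}
\end{document}
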